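\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\Hub}{\mathrm{Hub}}

\title{Sample compression and cell decompositions for balls in minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph with nonnegative edge lengths. A \emph{sample} is a set of vertices labelled according to their membership in some unknown ball of $G$. A \emph{proper sample compression scheme} keeps a bounded number of these vertices and a bounded number of bits, and recovers from them a ball which agrees with the whole sample. Bousquet and Thomass\'e, following Chepoi, Estellon and Vax\`es, showed that the balls of a $K_h$-minor-free graph have VC-dimension less than $h$. To our knowledge, proper schemes of bounded size were not known for these balls, even in planar graphs.

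We prove that they admit proper schemes of size polynomial in $h$. In planar graphs seven vertices suffice. The result comes from a property which is strictly stronger than bounded VC-dimension: for every family of balls, the vertex set is covered by cells, each determined by $h^{O(1)}$ of the balls and crossed by none of them. It follows that balls of minor-free graphs satisfy a cutting lemma and the strong Erd\H{o}s-Hajnal property, with constants which do not depend on the radii.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Balls and distance VC-dimension}
Let $G=(V,E)$ be a connected graph whose edges have nonnegative lengths, and let $d$ be its shortest-path distance. For $r\geq 0$, the \emph{ball} $B(v,r)$ is the set $\{x\in V: d(v,x)\le r\}$. A set of vertices is \emph{shattered} if each of its subsets is its intersection with some ball, and the \emph{VC-dimension} of the balls is the largest size of a shattered set.

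Chepoi, Estellon and Vax\`es~\cite{CEV} used this dimension to cover planar graphs with few balls. Bousquet and Thomass\'e~\cite{BT} made it a graph parameter, the \emph{distance VC-dimension}. They showed that it is at most $h-1$ for $K_h$-minor-free graphs, and that bounding it is enough to obtain the Erd\H{o}s-P\'osa property for balls of a given radius. Set systems of balls have since become a standard way of carrying metric results from planar graphs to minor-closed classes. Examples include linear packing-covering bounds~\cite{BCE}, subquadratic diameter algorithms and distance oracles~\cite{DHV,KZ,LW}.

The VC-dimension bounds the number of traces of balls on a set. It does not tell how to name a ball with a given trace, nor what the regions of an arrangement of balls look like. For disks in the plane both questions have classical answers: a disk can be moved until it is determined by three points, and an arrangement can be cut into cells which are determined by a constant number of disks. We show that both facts have analogues in every proper minor-closed class.

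\paragraph{Sample compression}
A \emph{sample} is a pair $(X^+,X^-)$ of sets of vertices such that some ball contains $X^+$ and avoids $X^-$. Such a ball \emph{realizes} the sample. A \emph{proper sample compression scheme of size $k$} is a map which associates a ball with every sequence of at most $k$ vertices and every string of at most $k$ bits, with the following property: each sample is realized by the ball associated with some sequence of its own vertices and some string. The map may depend on the graph but not on the sample. If the map is allowed to return any set of vertices, the scheme is \emph{improper}.

Compression schemes were introduced by Littlestone and Warmuth~\cite{LiW}, and the sample compression conjecture~\cite{FW} asks for schemes of size linear in the VC-dimension. Moran and Yehudayoff~\cite{MY} proved that bounded VC-dimension gives schemes of bounded size, but their schemes return a majority vote and are improper. Chalopin, Chepoi, Mc~Inerney, Ratel and Vax\`es~\cite{CCMRV} started the study of proper schemes for balls. They treated trees, cycles, interval graphs, cube-free median graphs and a few other classes, as well as balls of radius one in planar graphs. Bourneuf, Hodor, Micek and Rambaud~\cite{BHMR} recently obtained proper schemes for graphs of bounded treewidth and of bounded cliquewidth. As far as we know, no proper scheme of bounded size was known for arbitrary balls in planar graphs.

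In Section~\ref{sec:planar}, we give a proper scheme for planar graphs which keeps seven vertices and a constant number of bits. In Section~\ref{sec:minor}, we prove that \emph{the balls of every $K_h$-minor-free graph have a proper sample compression scheme of size $h^{O(1)}$}. Both results hold for arbitrary edge lengths. In this setting no larger class can be reached, since a class containing all cliques as minors has unbounded VC-dimension for suitable lengths. Our bound is polynomial in $h$; we do not obtain the linear bound suggested by the sample compression conjecture.

\paragraph{Cells and envelopes}
The compression scheme is a consequence of a statement on distance functions, Theorem~\ref{thm:main}. Take any number of functions of the form $v\mapsto\omega+d(p,v)$, and fix a vertex $c$. Then $h^{O(1)}$ of these functions are enough to describe a global lower bound on their minimum, and a global upper bound on their maximum, which are both attained at $c$. In other words, nearest and farthest weighted Voronoi diagrams can be cut into pieces of bounded description.

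It follows that every arrangement of balls is covered by cells of bounded description which no ball crosses. This is the combinatorial form of a \emph{distal cell decomposition}~\cite{CGS}, the abstract counterpart of the vertical decompositions of computational geometry. The random sampling argument of Clarkson and Shor~\cite{ClS} then gives a cutting lemma, and the cutting lemma gives the strong Erd\H{o}s-Hajnal property, as it does for semi-algebraic and distal relations~\cite{APPRS,CS}. For instance, for any sets $X,Y$ of vertices and any $r$, there are subsets $X'\subseteq X$ and $Y'\subseteq Y$ of linear size such that the distances between $X'$ and $Y'$ are all at most $r$ or all larger than $r$. These consequences fail for some graphs of bounded distance VC-dimension, so they cannot be derived from the bound of~\cite{BT}.

\paragraph{Planarity and vortices}
In planar graphs we order the vertices around a shortest-path tree, as is done for planar Voronoi diagrams~\cite{Cab,GMWW}. In this order the relevant sets form an $ABAB$-free family in the sense of~\cite{AKP}. For minor-free graphs we use the structure theorem of Robertson and Seymour~\cite{RS}, with the polynomial bounds of Gorsky, Seweryn and Wiederrecht~\cite{GSW}. Tree-decompositions are handled by a lowest common ancestor argument, in the spirit of~\cite{BHMR}. Surfaces are cut along shortest paths~\cite{EW,KPPS} and unfolded into a part of their universal cover~\cite{Kutz}.

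The real difficulty comes from vortices, which were also the obstacle in~\cite{KPPS}. Two shortest-path trees can braid along a vortex, and then two distance functions overtake each other an unbounded number of times. The main new tool is Lemma~\ref{lem:hub}: once the boundary of a vortex is split into a few intervals, a small set of vertices meets every geodesic which visits four of them.

We end the paper with a few remarks and open problems.

\section{Preliminaries}

Graphs are finite and undirected, and their edges have nonnegative real lengths. Except for auxiliary subgraphs, they are connected. The distance in $G$ is denoted by $d_G$, or by $d$. We break ties between shortest paths by an infinitesimal perturbation which gives distinct lengths to distinct paths, and we call the selected paths \emph{geodesics}. A subpath of a geodesic is a geodesic. Hence the intersection of two geodesics is empty or is a path.

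A \emph{site} is a pair $s=(p_s,\omega_s)$, where $p_s$ is a vertex and $\omega_s$ is a real number. It defines the function $f_s(v)=\omega_s+d(p_s,v)$. Let $S$ be a finite nonempty set of sites and $c$ be a vertex. A \emph{minorant of $S$ at $c$} is a function $\ell:V\to\mathbb{R}\cup\{-\infty\}$ such that $\ell\le\min_{s\in S}f_s$ everywhere, with equality at $c$. A \emph{majorant of $S$ at $c$} is a function $u:V\to\mathbb{R}\cup\{+\infty\}$ such that $u\ge\max_{s\in S}f_s$ everywhere, with equality at $c$. We use the same words for the minimum and the maximum of any finite family of functions.

A \emph{decoder} associates a function on $V$ with every sequence of at most $k$ sites and every string of at most $k$ bits. The graph $G$ is \emph{$k$-certifiable} if it has a decoder such that, for all $S$ and $c$, a minorant and a majorant of $S$ at $c$ can each be decoded from some sequence of sites of $S$ and some string.

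\begin{obs}\label{obs:modify}
If there is a distance-preserving map from $V(G)$ to $V(G')$ and $G'$ is $k$-certifiable, then $G$ is $k$-certifiable.
\end{obs}

So we are free to subdivide edges, to split a vertex using an edge of length zero, to attach new pendant vertices, and to add \emph{long} edges, that is, edges which are longer than the diameter.

It would be tedious to write decoders explicitly, and we use the following language instead. Each statement has a parameter, and \emph{bounded} means at most a fixed polynomial in this parameter. All arbitrary choices, such as drawings, decompositions, geodesics and orderings, are made in advance from $G$ alone. Given $S$, an object is \emph{described} if it is computed from a bounded number of sites of $S$ and a bounded number of bits, by a rule which depends neither on $S$ nor on $c$. A family of described objects may be very large; it is each of its members which has a short description. An object computed by such a rule from a bounded number of described objects is again described. We nest this remark only a constant number of times, so all the bounds remain polynomial and uniform. Only finitely many rules are used, and the bits can tell the decoder which of them to apply. To prove that $G$ is $k$-certifiable for a bounded $k$, it is thus enough to find a described minorant and a described majorant for all $S$ and $c$.

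Two real functions on a linearly ordered set \emph{alternate} if their difference has signs $+,-,+,-$ or $-,+,-,+$ at four increasing elements. Two subsets alternate if their indicator functions do. Two functions are \emph{comparable} on a set if one of them is at most the other on the whole set.

\begin{lemma}\label{lem:break}
Let $\mathcal F$ be a finite family of functions on a finite linearly ordered set, no two of which alternate. The set can be partitioned into intervals on which the functions are pairwise comparable. Each interval is determined by at most four members of $\mathcal F$ and a constant number of bits.
\end{lemma}
\begin{proof}
For each pair of functions, list the elements where they differ, and split this list into maximal runs on which the difference has constant sign. There are at most three runs. Call the first element of each run a breakpoint; it is determined by the pair and two bits. Cut the ordered set just before every breakpoint. On each resulting interval no difference takes both signs, and the interval is determined by at most two breakpoints.
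\end{proof}

We close this section with a way to transfer certifiability. A \emph{detour} of $G$ consists of a graph $H$, a map $\pi:V(H)\to V(G)$ which does not increase distances, a map $\psi:V(G)\to V(H)$, and a nonempty set $\Phi(x)\subseteq V(H)$ for each $x\in V(G)$. We require that an element of $\Phi(x)$ can be specified with a bounded number of bits. The \emph{length} of the detour from $x$ to $v$ is
\[
\min_{y\in\Phi(x)}\Big(d(x,\pi y)+d_H(y,\psi v)+d(\pi\psi v,v)\Big),
\]
which is at least $d(x,v)$. When $H$ is a single vertex mapped to $z$, the length is $d(x,z)+d(z,v)$ and we speak of the \emph{detour through $z$}. A one-vertex graph is $1$-certifiable.

\begin{lemma}\label{lem:detour}
Let $\Delta$ be a described set containing $c$. Consider a bounded number of described detours whose graphs are $k$-certifiable, with $k$ bounded. Assume that for all $s\in S$ and $v\in\Delta$, one of them has length $d(p_s,v)$ from $p_s$ to $v$. Then $S$ has a described minorant and a described majorant at $c$.
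\end{lemma}
\begin{proof}
Index the detours by $i$, and put $\beta_i(v)=d(\pi_i\psi_iv,v)$. For $s\in S$ and $y\in\Phi_i(p_s)$, the pair $(y,f_s(\pi_iy))$ is a described site of $H_i$, which we call a lift of $s$. Let $\ell_i$ be a described minorant at $\psi_ic$ of the set of all lifts in $H_i$. The function equal to $\min_i(\ell_i(\psi_iv)+\beta_i(v))$ for $v\in\Delta$, and to $-\infty$ elsewhere, is a minorant of $S$ at $c$.

For the majorant, choose for each site $s$ one detour and one lift which realize $d(p_s,c)$. For each $i$ which has been chosen at least once, let $u_i$ be a described majorant at $\psi_ic$ of the chosen lifts in $H_i$. Then $\max_i(u_i(\psi_iv)+\beta_i(v))$ is a majorant of $S$ at $c$.
\end{proof}

\section{Planar graphs}\label{sec:planar}

In this section $D$ is a connected graph drawn in a closed disk. Its \emph{boundary vertices} $x_1,\ldots,x_m$ lie on the bounding circle in this order, and we allow $m=0$. We identify $x_i$ with its \emph{position} $i$. An \emph{interval} is a set of consecutive positions in $\{1,\ldots,m\}$. With a view to Section~\ref{sec:minor}, we consider functions which are slightly more general than those given by sites.

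\subsection{Potentials do not alternate}

A \emph{source} is a real function $g$ whose domain, called its \emph{support}, is a single vertex of $D$ or an interval. Its \emph{potential} is the function on $V(D)$ defined by
\[
\hat g(v)=\min_{y}\big(g(y)+d_D(y,v)\big),
\]
where $y$ ranges over the support. We draw a new vertex $o_g$ adjacent to the whole support. It is drawn inside the disk if the support is a single vertex, and outside the disk along the interval otherwise. A family of sources is \emph{separated} if its supports of size at least two are pairwise disjoint. In this case all the vertices $o_g$ can be drawn together without crossings.

A \emph{$g$-path to $v$} goes from $o_g$ to a vertex $y$ attaining the above minimum, and then follows a shortest path of $D$ to $v$. Along it, $\hat g$ increases by exactly the length of each edge of $D$. Hence, for every source $g'$,
\begin{equation}\label{eq:mono}
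\hat g-\hat g'\text{ is nondecreasing along a $g$-path.}
\end{equation}
Fix a spanning tree $T_g$ of $D+o_g$ made of $g$-paths. Let $<_g$ be the order in which the vertices of $D$ are first visited by a walk around $T_g$ starting from $o_g$. The descendants of a vertex are consecutive in this order.

Planarity is used through the following consequence of the Jordan curve theorem.

\begin{obs}\label{obs:jordan}
In a plane graph, let $Y,Y'$ be disjoint connected subgraphs. Let $T$ be a tree with four leaves which meets $Y\cup Y'$ exactly in its leaves. Then the leaves, in their cyclic order around $T$, do not lie alternately in $Y$ and in $Y'$.
\end{obs}

\begin{lemma}\label{lem:boundary}
Let $g,g'$ be separated sources and $I$ be an interval. If each of the two supports is a single vertex or is disjoint from $I$, then $\hat g$ and $\hat g'$ do not alternate on $I$.
\end{lemma}
\begin{proof}
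Suppose that $v_1,v_2,v_3,v_4$ appear in this order in $I$, with $\hat g<\hat g'$ at $v_1,v_3$ and $\hat g>\hat g'$ at $v_2,v_4$. Let $Y$ be the union of $g$-paths to $v_1$ and $v_3$, and $Y'$ be the union of $g'$-paths to $v_2$ and $v_4$. By~(\ref{eq:mono}) they are disjoint. A star drawn outside the disk along $I$, with leaves $v_1,\ldots,v_4$, contradicts Observation~\ref{obs:jordan}.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $g_0,g,g'$ be separated sources, and let $\prec$ be one of the relations $<$ and $\le$. The sets $U=\{v:\hat g(v)\prec\hat g_0(v)\}$ and $U'=\{v:\hat g'(v)\prec\hat g_0(v)\}$ do not alternate in the order $<_{g_0}$.
\end{lemma}
\begin{proof}
Suppose that $v_1,v_2,v_3,v_4$ are increasing, with $v_1,v_3\in U\setminus U'$ and $v_2,v_4\in U'\setminus U$. Let $Y$ be the union of $g$-paths to $v_1$ and $v_3$, and $Y'$ be the union of $g'$-paths to $v_2$ and $v_4$. By~(\ref{eq:mono}), each vertex of $D$ in $Y$ belongs to $U$ and satisfies $\hat g<\hat g'$. The symmetric statement holds for $Y'$, so $Y$ and $Y'$ are disjoint.

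By~(\ref{eq:mono}) again, $U$ and $U'$ are closed under taking descendants in $T_{g_0}$. So the paths of this tree from the root to $v_1$ and $v_3$ avoid $Y'$, and the paths to $v_2$ and $v_4$ avoid $Y$. Let $w_i$ be the first vertex in $Y\cup Y'$ on the path to $v_i$. The descendants of $w_i$ are consecutive, they include $v_i$, and they include neither $v_{i-1}$ nor $v_{i+1}$. Thus they include no other $v_j$. Consequently $w_1,w_2,w_3,w_4$ are, in this cyclic order, the leaves of a subtree which has no other vertex in $Y\cup Y'$. This contradicts Observation~\ref{obs:jordan}.
\end{proof}

\subsection{Seven vertices suffice in planar graphs}

\begin{lemma}\label{lem:planar}
Let $\mathcal G$ be a finite nonempty separated family of sources, and $c$ be a vertex of $D$. The potentials of $\mathcal G$ have a minorant and a majorant at $c$, each determined by at most six sources of $\mathcal G$ and a constant number of bits.
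\end{lemma}
\begin{proof}
Let $g_0\in\mathcal G$ minimize $\hat g_0(c)$, and put $U_g=\{v:\hat g(v)<\hat g_0(v)\}$ for $g\in\mathcal G\setminus\{g_0\}$. None of these sets contains $c$. By Lemmas~\ref{lem:break} and~\ref{lem:tree}, $c$ lies in an interval $X$ of $<_{g_0}$, determined by $g_0$ and four other sources, on which the sets $U_g$ are nested. Choose $g$ with $U_g\cap X$ maximal. On $X\setminus U_g$, the minimum of the potentials is $\hat g_0$. Extending $\hat g_0$ by $-\infty$ outside this set gives a minorant.

For the majorant, let $g_0$ maximize $\hat g_0(c)$ and use the sets $U_g=\{v:\hat g(v)\le\hat g_0(v)\}$, which all contain $c$. Obtain $X$ in the same way and choose $g$ with $U_g\cap X$ minimal. On $X\cap U_g$, the maximum of the potentials is $\hat g_0$, and we extend it by $+\infty$.
\end{proof}

In particular planar graphs are $O(1)$-certifiable. For compression, a single order serves both kinds of labels.

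\begin{theorem}\label{thm:planar}
The balls of a planar graph have a proper sample compression scheme which keeps at most seven vertices and a constant number of bits.
\end{theorem}
\begin{proof}
Let $B(c,r)$ realize $(X^+,X^-)$. If $X^-$ is empty, we return the ball $V$. Otherwise let $q$ be a vertex of $X^-$ closest to $c$, so that $d(q,c)>r\ge0$. For every other vertex $x$ of the sample, put $U_x=\{v:d(x,v)<d(q,v)\}$. Then $c\in U_x$ if and only if $x\in X^+$. By Lemmas~\ref{lem:break} and~\ref{lem:tree}, $c$ lies in an interval $X$ of the order defined by $q$, determined by four further vertices of the sample, on which the sets $U_x$ are nested. Keep also a vertex $x^+\in X^+$ with $U_{x^+}\cap X$ minimal and a vertex $x^-\in X^-\setminus\{q\}$ with $U_{x^-}\cap X$ maximal.

The scheme takes the first vertex $v\in (X\cap U_{x^+})\setminus U_{x^-}$ with $d(q,v)>0$, omitting the condition on $x^+$ or $x^-$ if this vertex does not exist. Such a vertex $v$ exists because $c$ is one. The scheme returns $\{x:d(v,x)<d(v,q)\}$, which is a ball containing $X^+$ and avoiding $X^-$.
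\end{proof}

\section{Minor-free graphs}\label{sec:minor}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Every $K_h$-minor-free graph with nonnegative edge lengths is $h^{O(1)}$-certifiable.
\end{theorem}

We first derive its consequences.

\begin{corollary}\label{cor:compress}
The balls of a $K_h$-minor-free graph have a proper sample compression scheme of size $h^{O(1)}$.
\end{corollary}
\begin{proof}
Let $B(c,r)$ realize $(X^+,X^-)$, and view the vertices of the sample as sites with $\omega=0$. Keep the descriptions of a majorant $u$ of $X^+$ at $c$ and of a minorant $\ell$ of $X^-$ at $c$. Take $u=0$ if $X^+$ is empty, and $\ell=+\infty$ if $X^-$ is empty. We have $0\le u(c)\le r<\ell(c)$. The scheme takes the first vertex $v$ such that $0\le u(v)<\ell(v)$ and returns $B(v,u(v))$. This ball realizes the sample.
\end{proof}

A ball \emph{crosses} a set if it contains some but not all of its vertices. We fix a center and a radius for each ball.

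\begin{corollary}\label{cor:cells}
There is $k=h^{O(1)}$ such that the following holds for every $K_h$-minor-free graph. One can associate a set of vertices, called a \emph{cell}, with every sequence of at most $k$ balls and every string of at most $k$ bits. For every family $\mathcal B$ of balls, each vertex lies in a cell which is defined by balls of $\mathcal B$ and is crossed by no ball of $\mathcal B$.
\end{corollary}
\begin{proof}
View the ball $B(p,r)$ as the site $(p,-r)$. Given a vertex $c$, let $u$ be a described majorant at $c$ of the balls containing $c$, and $\ell$ be a described minorant at $c$ of the other balls. Take $u=0$ or $\ell=+\infty$ if the corresponding family is empty. The cell is $\{v:u(v)\le0<\ell(v)\}$.
\end{proof}

\begin{corollary}\label{cor:cutting}
Let $\mathcal B$ be a family of balls in a $K_h$-minor-free graph, and let $k$ be as above.
\begin{enumerate}[(a)]
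\item For $0<\varepsilon\le1/2$, the vertex set can be partitioned into $(k/\varepsilon)^{O(k)}$ sets, each crossed by at most $\varepsilon|\mathcal B|$ balls of $\mathcal B$.
\item For every set $X$ of vertices, there are $X'\subseteq X$ and $\mathcal B'\subseteq\mathcal B$ with $|X'|\ge k^{-O(k)}|X|$ and $|\mathcal B'|\ge|\mathcal B|/4$, such that either all the balls of $\mathcal B'$ contain $X'$ or all of them avoid $X'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Draw $n$ balls of $\mathcal B$ independently and uniformly. There are at most $N=(n+1)^k2^{k+1}$ ways to define a cell from the indices of the draws and a string. Fix one of them and condition on the draws that it uses. If the cell is crossed by more than $\varepsilon|\mathcal B|$ balls, the probability that no other draw crosses it is at most $(1-\varepsilon)^{n-k}$. For some $n=O((k/\varepsilon)\log(k/\varepsilon))$ we have $N(1-\varepsilon)^{n-k}<1$. So for some outcome, every cell defined by the draws and crossed by none of them is crossed by at most $\varepsilon|\mathcal B|$ balls. These cells cover $V$ by Corollary~\ref{cor:cells}. Making them disjoint proves (a). For (b), take $\varepsilon=1/2$ and a part containing the most vertices of $X$. At least half of the balls contain it or avoid it.
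\end{proof}

The proof of Theorem~\ref{thm:main} uses the graph minor structure theorem. A \emph{vortex of width $w$ on $x_1,\ldots,x_m$} is a graph $W$ with a path-decomposition $(B_1,\ldots,B_m)$ such that $x_i\in B_i$ and $|B_i|\le w$ for all $i$. A graph $G$ is \emph{$a$-almost-embeddable} if there is a set $A$ of at most $a$ vertices such that $G-A=G_0\cup W_1\cup\dots\cup W_b$, where $b\le a$ and:
\begin{itemize}
\item $G_0$ is drawn in a connected compact surface $\Sigma$ of Euler genus at most $a$ with $b$ boundary components;
\item the graphs $W_i$ are pairwise disjoint, and $W_i$ shares with $G_0$ exactly the vertices drawn on the $i$-th boundary component;
\item $W_i$ is a vortex of width $a$ on these vertices, listed in their order along this component.
\end{itemize}
In a tree-decomposition $(T,(V_t)_{t\in T})$, the \emph{adhesion sets} are the sets $V_t\cap V_{t'}$ for adjacent nodes $t,t'$. The \emph{torso} at $t$ is obtained from $G[V_t]$ by turning the adhesion sets at $t$ into cliques.

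\begin{theorem}[Robertson and Seymour~\cite{RS}; bounds by Gorsky, Seweryn and Wiederrecht~\cite{GSW}]\label{thm:structure}
There is $a=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree-decomposition whose adhesion sets have size at most $a$ and whose torsos are $a$-almost-embeddable.
\end{theorem}

We treat in turn a disk with one vortex, almost-embeddable graphs, and tree-decompositions.

\subsection{Geodesics in a vortex disk}\label{sec:geodesics}

A \emph{vortex disk of width $w$} is a connected graph $G=D\cup W$, where $D$ is drawn in a closed disk with boundary vertices $x_1,\ldots,x_m$, the graph $W$ is a vortex of width $w$ on $x_1,\ldots,x_m$, and $D,W$ have no other common vertex. In Sections~\ref{sec:geodesics} to~\ref{sec:disk}, the parameter is $w$.

We normalize $G$ using Observation~\ref{obs:modify}. For each vertex $z$ of $W$ outside $D$, repeat a bag containing $z$ and give the copy a new boundary vertex, joined to $z$ by an edge of length zero. Add long edges in the disk to make $D$ connected. Finally, replace each boundary vertex by a path of two edges of length zero. One end of the path takes over its edges in $D$, the other end takes over its edges and its bags in $W$, and the middle vertex is the new boundary vertex. The width increases by at most two. Every original vertex is now at distance zero from a vertex of $D$, so \emph{we only need to consider sites and functions on $V(D)$}. Moreover, each $x_i$ has degree one in $D$ and degree one in $W$, and it lies only in the bag $B_i$.

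All the geodesics considered below are geodesics of $G$ with both ends in $D$. A geodesic \emph{touches} the position $i$ if it contains a vertex of $B_i\setminus\{x_i\}$. In particular it touches the position of each of its internal boundary vertices. Between two consecutive boundary vertices, a geodesic stays in $D$ or stays in $W$. We call this subpath a \emph{jump} in the first case and a \emph{hop} in the second. A jump touches no position. The internal vertices of a hop induce a connected subgraph of $W$, so \emph{the positions touched by a hop form an interval which contains the positions of its two ends}.

The ends of a jump split the other boundary vertices into two \emph{sides}, namely the two arcs of the circle. Two jumps \emph{cross} if the ends of one lie on opposite sides of the other.

\begin{lemma}\label{lem:cross}
Let $\gamma$ be a jump of a geodesic $Q$, and let $P$ be a geodesic.
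\begin{enumerate}[(a)]
\item If $P$ touches neither end of $\gamma$ and has two boundary vertices on opposite sides of $\gamma$, then a jump of $P$ between these two vertices crosses $\gamma$.
\item If a jump $\gamma'$ of $P$ crosses $\gamma$, then $P\cap Q$ is nonempty and is contained in the interior of $\gamma$ and in the interior of $\gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), no boundary vertex of $P$ between the two given ones is an end of $\gamma$. So two consecutive ones lie on opposite sides. A hop between them would touch an end of $\gamma$, hence they are joined by a jump.

In (b), planarity gives a vertex $y$ common to $\gamma$ and $\gamma'$. It is internal to both, since their four ends are distinct. The intersection $P\cap Q$ is a path through $y$. If it were not contained in the interior of $\gamma$, it would contain the subpath of $\gamma$ from $y$ to one of its ends. This end would then be the first boundary vertex met along $P$ from $y$ in one direction, hence an end of $\gamma'$, a contradiction. The same argument applies to $\gamma'$.
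\end{proof}

Let $\mathcal Z$ be a partition of the positions into intervals, called \emph{zones}. The \emph{itinerary} of a geodesic is the sequence of the zones of its boundary vertices, in which consecutive equal terms are merged.

\begin{lemma}\label{lem:hub}
For every partition $\mathcal Z$ into $t$ zones, there is a set $\Hub(\mathcal Z)$ of at most $2t+6t^3$ positions, including the ends of the zones, with the following property. Every geodesic whose itinerary has at least four terms and at least three different zones touches a position of $\Hub(\mathcal Z)$.
\end{lemma}
\begin{proof}
Put the ends of the zones in $\Hub(\mathcal Z)$. Then consider each ordered triple $(Z_1,Z_2,Z_3)$ of distinct zones. Order the positions outside $Z_3$ linearly by following the circle from $Z_3$, in the direction which meets $Z_1$ before $Z_2$. For a jump with no end in $Z_3$, call \emph{outside} the side containing $Z_3$, and \emph{inside} the other side. We make two choices, when they are possible.
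\begin{itemize}
\item Among all the jumps between $Z_1$ and $Z_2$, choose a jump $\gamma$ whose end in $Z_1$ is smallest.
\item Consider the pairs of distinct jumps of a common geodesic such that each of the two jumps has its smaller end in $Z_1$ and its larger end in a later zone. Choose such a pair $\gamma_1,\gamma_2$ for which the larger of the two ends in $Z_1$ is smallest.
\end{itemize}
Add the ends of $\gamma,\gamma_1,\gamma_2$ to $\Hub(\mathcal Z)$.

Let $P$ be a geodesic as in the statement, and suppose that it touches no position of $\Hub(\mathcal Z)$. Then $P$ changes zone only by jumps. Its itinerary has three consecutive distinct terms. Reversing $P$ if necessary, it has four consecutive terms $Z_0,Z_1,Z_2,Z_3$ of which the last three are distinct. Use the order and the jumps associated with $(Z_1,Z_2,Z_3)$.

Assume first that $Z_0=Z_3$ or that $Z_0$ precedes $Z_1$. Let $x$ be the vertex from which $P$ jumps from $Z_1$ to $Z_2$. It is internal to $P$, so it is not an end of $\gamma$. By the choice of $\gamma$, it lies inside $\gamma$. The zones $Z_0$ and $Z_3$ lie outside $\gamma$. By Lemma~\ref{lem:cross}(a), a jump of $P$ before $x$ and a jump of $P$ after $x$ both cross $\gamma$. These two jumps have disjoint interiors, contradicting Lemma~\ref{lem:cross}(b).

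Assume now that $Z_0$ comes after $Z_1$. The jumps of $P$ from $Z_0$ to $Z_1$ and from $Z_1$ to $Z_2$ form one of the pairs considered above. Let $x$ be the larger of their ends in $Z_1$. It is internal to $P$, so by the choice of $\gamma_1,\gamma_2$ it lies inside both of them. As $P$ also visits $Z_3$, Lemma~\ref{lem:cross}(a) gives a jump of $P$ crossing $\gamma_1$ and a jump of $P$ crossing $\gamma_2$. By Lemma~\ref{lem:cross}(b), the intersection of $P$ with the geodesic containing $\gamma_1$ and $\gamma_2$ is nonempty and lies in the interiors of both jumps. This is impossible.
\end{proof}

For two or three intervals $I,J,\ldots$, we write $\Hub(I,J,\ldots)$ for the set given by the partition obtained by cutting at the two extremities of each of them. It has constant size, and it is described when the intervals are.

\subsection{Tame sets of routes}

Fix a finite set $S$ of sites in $D$. A \emph{route} is the geodesic from $p_s$ to a boundary vertex, together with the site $s\in S$. A prefix of a route which ends at a boundary vertex is again a route. A \emph{chain} on an interval is a finite family of functions which are pairwise comparable on this interval.

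A set $\mathcal R$ of routes is \emph{tame on} an interval $I$ if $I$ can be partitioned into described intervals, called \emph{parts}, and each part $K$ can be given a bounded number of chains of described functions on $K$, so that:
\begin{itemize}
\item each function $g$ of these chains \emph{belongs to} some site $s$, and $g\ge f_s$ on $K$;
\item if a route of $\mathcal R$ goes from $s$ to $x\in K$, then $g(x)=f_s(x)$ for some function $g$ belonging to $s$ in one of the chains on $K$.
\end{itemize}
We may refine the partition by cutting at any number of described positions, since a part is determined by its two ends. Hence tameness passes to described subintervals and to unions of a bounded number of sets of routes. Conversely, if $I$ is partitioned into described intervals on which $\mathcal R$ is tame with uniform bounds, then $\mathcal R$ is tame on $I$.

\begin{lemma}\label{lem:rules}
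Let $I$ be a described interval. The following sets of routes are tame on $I$.
\begin{enumerate}[(a)]
\item The routes contained in $D$.
\item The routes touching a given described set of positions of bounded size.
\item Given $\mathcal R$ tame on $I$ with partition $\mathcal K$, the routes which end in some $K\in\mathcal K$ and have a prefix in $\mathcal R$ ending in the same part $K$.
\item Given a family $\mathcal L$ of pairwise disjoint described intervals outside $I$, and sets $\mathcal R_L$ uniformly tame on $L$ for $L\in\mathcal L$, the routes made of a route of some $\mathcal R_L$ ending in $L$ followed by a jump to $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The functions $\omega_s+d_D(p_s,\cdot)$ do not alternate on $I$, by Lemma~\ref{lem:boundary}. Lemma~\ref{lem:break} gives a partition with one chain on each part.

(b) For each vertex $z$ in the bag of one of the positions, the functions $f_s(z)+d(z,\cdot)$ with $s\in S$ form a chain.

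(c) Replace each function $g$ on $K$ by $x\mapsto\min_{y\in K}(g(y)+d(y,x))$. This preserves comparability and the inequality $g\ge f_s$. If $g(y)=f_s(y)$ at the end $y$ of the prefix, the new function equals $f_s$ at the end of the route.

(d) Number the chains on each part of each $L$, and view their functions as sources supported by these parts. If $g$ belongs to $s$, then $\hat g\ge f_s$. If moreover $g(y)=f_s(y)$ and a route from $s$ ends with a jump from $y$ to $x$, then $\hat g(x)=f_s(x)$. Fix a number $i$ and consider the sources in all the chains numbered $i$. Two of them on the same part have comparable potentials. Two of them on different parts have potentials which do not alternate on $I$, by Lemma~\ref{lem:boundary}. So Lemma~\ref{lem:break} partitions $I$ into described intervals on which these potentials form a chain. Take the common refinement of these partitions over all $i$.
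\end{proof}

Let $\mathcal I_0$ be the partition of all the positions given by Lemma~\ref{lem:rules}(a). A route is \emph{local} if its first and last boundary vertices lie in the same part of $\mathcal I_0$. The prefix of a route up to its first boundary vertex lies in $D$, so local routes are tame by Lemma~\ref{lem:rules}(c). A general route may pass through arbitrarily many parts. The next lemma shows that a constant number of refinements is nevertheless enough.

\begin{lemma}\label{lem:tame}
The set of all routes is tame on $\{1,\ldots,m\}$.
\end{lemma}
\begin{proof}
We first consider routes which are about to enter an interval for the first time.

\begin{claim}\label{cl:depart}
Let $I,J$ be disjoint described intervals, with $J$ contained in a part of $\mathcal I_0$. Consider the routes which end in $J$, have no boundary vertex in $I$, and can be extended by one jump into a route ending in $I$. They are tame on $J$.
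\end{claim}
\begin{proof}
Let $\mathcal L$ be the partition into intervals that $\mathcal I_0$ induces on the positions outside $I\cup J$. For $L\in\mathcal L$, let $\mathcal R_L$ consist of the routes which are local or touch $\Hub(L,J)$. This set is tame on $L$. Let $\mathcal A$ consist of the routes made of a route of some $\mathcal R_L$ ending in $L$ followed by a jump to $J$. By Lemma~\ref{lem:rules}(d), $\mathcal A$ is tame on $J$. Let $\mathcal K$ be the corresponding partition, refined so that every position of $J$ which lies in some $\Hub(L,J)$ is an end of a part.

Let $P$ be a route as in the claim, ending in $K\in\mathcal K$. We show that $P$ is local, or touches $\Hub(J,K)$, or has a prefix in $\mathcal A$ ending in $K$. By Lemma~\ref{lem:rules}(b) and (c), this proves the claim.

Assume that $P$ is not local and does not touch $\Hub(J,K)$. In particular it touches no end of $J$ or $K$. Let $P^+$ be its extension by a jump to $I$, which touches the same positions as $P$. Since $P$ is not local, it has a boundary vertex outside $J$. Let $y$ be the last one, $L\in\mathcal L$ be the interval containing $y$, and $Q$ be the prefix ending at $y$. The step of $P$ after $y$ is a jump, because $P$ touches no end of $J$.

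All the boundary vertices of $P$ after $y$ lie in $K$. Otherwise $P^+$ would visit, in this order, the outside of $J$, the set $J\setminus K$, the part $K$, and the outside of $J$ again. It would then touch $\Hub(J,K)$ by Lemma~\ref{lem:hub}. As $P$ touches no end of $K$, after $y$ it only touches positions strictly inside $K$. None of these lies in $\Hub(L,J)$.

If $Q$ is not local, then $P^+$ visits, in this order, the outside of $L$, then $L$, then $J$, and then $I$, which is disjoint from $L\cup J$. By Lemma~\ref{lem:hub} it touches $\Hub(L,J)$, and by the previous paragraph it does so within $Q$. So $Q\in\mathcal R_L$ in all cases. The prefix of $P$ formed by $Q$ and the next jump is therefore in $\mathcal A$, and it ends in $K$.
\end{proof}

An \emph{arrival} in $I$ is a route whose only boundary vertex in $I$ is its last vertex.

\begin{claim}\label{cl:arrive}
For every described interval $I$, the arrivals in $I$ are tame on $I$.
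\end{claim}
\begin{proof}
An arrival with only one boundary vertex lies in $D$. An arrival ending with a hop touches an end of $I$. These two kinds are tame by Lemma~\ref{lem:rules}(a) and (b). Every other arrival ends with a jump from an interval $J$ of the partition that $\mathcal I_0$ induces outside $I$. Its prefix before the jump is one of the routes of Claim~\ref{cl:depart}, and Lemma~\ref{lem:rules}(d) applies.
\end{proof}

Let $I_0\in\mathcal I_0$. Let $I_1$ be a part of the partition of $I_0$ given by Claim~\ref{cl:arrive}, and $I_2$ be a part of the partition of $I_1$ given by the same claim. It is enough to prove that the set of all routes is tame on $I_2$. By Lemma~\ref{lem:rules}(c), the routes $P$ ending in $I_2$ are tame in each of the following three cases:
\begin{itemize}
\item $P$ is local;
\item the first boundary vertex of $P$ in $I_0$ lies in $I_1$;
\item the first boundary vertex of $P$ in $I_1$ lies in $I_2$.
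\end{itemize}
Any other route ending in $I_2$ has boundary vertices outside $I_0$, in $I_0\setminus I_1$, in $I_1\setminus I_2$ and in $I_2$. It visits four zones, so it touches $\Hub(I_0,I_1,I_2)$ by Lemma~\ref{lem:hub}. These routes are tame by Lemma~\ref{lem:rules}(b).
\end{proof}

\subsection{Vortex disks are certifiable}\label{sec:disk}

\begin{lemma}\label{lem:disk}
Every vortex disk of width $w$ is $w^{O(1)}$-certifiable.
\end{lemma}
\begin{proof}
Let $S$ be a set of sites in $D$ and $c$ be a vertex of $D$. Take the parts and the chains given by Lemma~\ref{lem:tame}, and number the chains on each part from $1$. For $i\ge1$, let $\mathcal G_i$ be the set of all the functions in the chains numbered $i$, viewed as sources. Let $\mathcal G_0$ contain, for each site $s$, the source of value $\omega_s$ supported by $p_s$, which we also say belongs to $s$. For every $v\in V(D)$,
\begin{equation}\label{eq:min}
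f_s(v)=\min\{\hat g(v): g\text{ belongs to }s\}.
\end{equation}
Indeed each of these potentials is at least $f_s$. Conversely, the geodesic from $p_s$ to $v$ either lies in $D$, or consists of a route followed by a path of $D$.

For the minorant, keep all of $\mathcal G_0$, and keep only a least function in each chain. What remains of each $\mathcal G_i$ is a separated family. When it is nonempty, Lemma~\ref{lem:planar} gives a described minorant $\ell_i$ of its potentials at $c$. By~(\ref{eq:min}), $\min_i\ell_i$ is a minorant of $S$ at $c$.

For the majorant, select for each site $s$ a source $g$ belonging to $s$ with $\hat g(c)=f_s(c)$. Keep the selected sources of $\mathcal G_0$, and keep in each chain only a greatest selected source, if there is one. Again what remains of each $\mathcal G_i$ is separated, and we obtain described majorants $u_i$ at $c$. The function $\max_iu_i$ is at least every selected potential, hence at least every $f_s$. Its value at $c$ is the value of a selected potential, so it equals $\max_sf_s(c)$.
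\end{proof}

\subsection{Almost-embeddable graphs are certifiable}

The bound of Lemma~\ref{lem:disk} does not depend on the number of vertices. We can therefore afford to unfold a surface into a very large disk.

\begin{lemma}\label{lem:surface}
Every $a$-almost-embeddable graph is $a^{O(1)}$-certifiable.
\end{lemma}
\begin{proof}
Let $A,G_0,W_1,\ldots,W_b$ and $\Sigma$ be as in the definition. By Observation~\ref{obs:modify}, and increasing $a$ by a constant, we may assume the following. The surface $\Sigma$ has nonempty boundary and $G_0$ triangulates it. In each vortex, $x_j$ lies only in $B_j$ and is adjacent to all the other vertices of $B_j$. In particular $G'=G-A$ is connected. In this proof, geodesics are taken in $G'$.

Let $X$ be the set of vertices on the boundary of $\Sigma$. For $v\in V(G_0)$, let $F_v$ be the shortest geodesic from $v$ to $X$, for the perturbed lengths. It meets $X$ only at its end, so it lies in $G_0$. The paths $F_v$ form a spanning forest $F$ of $G_0$, with one vertex of $X$ in each component. We use the usual tree-cotree construction (see~\cite{EW}). The duals of the edges outside $F$ and outside the boundary connect all the triangles. Choose a spanning tree among them, and let $E'$ be the set of the edges outside $F$ and the boundary whose duals are not chosen. Euler's formula gives $|E'|=1-\chi(\Sigma)=O(a)$. Let $\Gamma$ be the union of $E'$ and of the paths $F_v$, for all the ends $v$ of the edges of $E'$. Cutting $\Sigma$ along $\Gamma$ gives a closed disk.

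Let $R$ be the set of vertices of $\Gamma$ which lie in $X$, or are ends of edges of $E'$, or have degree at least three in $\Gamma$. It has size $O(a)$. The components of $\Gamma-R$, called \emph{seams}, are $O(a)$ subpaths of the paths $F_v$. Thus every seam is a geodesic. Each seam has two copies on the boundary of the disk, and all these copies are pairwise disjoint.

Let $A'$ be the union of $A$, of $R$, and of the vortex bags at the vertices of $R\cap X$. It has size $O(a^2)$. Deleting these bags splits the vortices into pairwise disjoint vortices. They are attached along disjoint arcs of the boundary of the disk, and these arcs avoid the copies of the seams. Call \emph{tile} the cut-open triangulation together with these vortices.

Take one tile for each sequence $(\sigma_1,\ldots,\sigma_r)$ of copies of pairwise distinct seams, including the empty sequence. Glue the tile of $(\sigma_1,\ldots,\sigma_r)$ to the tile of $(\sigma_1,\ldots,\sigma_{r-1})$, by identifying $\sigma_r$ in the latter with the other copy of the same seam in the former. Each gluing is made along a boundary arc slightly longer than the seam. The arcs used in a tile are disjoint and the tiles are glued along a tree, so the result is a closed disk. All the vortices are still attached along disjoint arcs of its boundary. Concatenating their path-decompositions in the order of these arcs, and reversing some if needed, gives a vortex disk $H$ of width $a$.

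The natural projection $\pi:H\to G$ maps edges to edges of the same length. Let $\psi(v)$ be a copy of $v$ in the tile of the empty sequence, and $\Phi(x)$ be the set of all the copies of $x$. For the vertices of $A'$ which have no copy, choose one vertex of $H$ arbitrarily. There are $2^{O(a\log a)}$ tiles, so this defines a detour.

\begin{claim}
Every geodesic $P$ from $v$ to $x$ which avoids $A'$ lifts to a path of $H$ starting at $\psi(v)$.
\end{claim}
\begin{proof}
The vertices and edges of $P$ outside the seams have a unique copy in each tile. Lift $P$ edge by edge. When it meets a seam, follow the copy on which it arrived. When it leaves the seam, the next edge starts either on this copy or on the other one. In the second case, pass to the tile glued along the current copy. Since $P$ and the seam are geodesics, their intersection is a path. So each seam is used at most once, and the required tile exists.
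\end{proof}

Let $x,v\in V(G)$. If some shortest path between them meets $A'$, the detour through a vertex of $A'$ has length $d_G(x,v)$. Otherwise their geodesic is a shortest path of $G$ avoiding $A'$, and by the claim the detour given by $H$ has length $d_G(x,v)$. Lemmas~\ref{lem:detour} and~\ref{lem:disk} conclude the proof, with $\Delta=V(G)$.
\end{proof}

\subsection{Tree-decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a tree-decomposition $(T,(V_t)_{t\in T})$ given by Theorem~\ref{thm:structure}, with nonempty bags. Give each edge $xy$ of the torso $H_t$ the length $d_G(x,y)$. A path of $G$ can only leave $V_t$ and come back through one adhesion set. So $H_t$ is connected and its distances are those of $G$. By Lemma~\ref{lem:surface}, it is $a^{O(1)}$-certifiable.

For a node $t$ and a vertex $v$, define $A_t(v)=\{v\}$ if $v\in V_t$. Otherwise let $A_t(v)=V_t\cap V_{t'}$, where $t'$ is the neighbor of $t$ in the direction of the bags containing $v$. For $1\le j\le a$, define the $j$-th \emph{detour at $t$} as follows. Its graph is $H_t$ and $\pi$ is the inclusion. We put $\Phi(x)=A_t(x)$, and $\psi(v)$ is the $j$-th vertex of $A_t(v)$, or its last vertex if it has fewer than $j$. If a shortest path from $x$ to $v$ meets $V_t$, its first vertex in $V_t$ lies in $A_t(x)$ and its last one lies in $A_t(v)$. Then one of the detours at $t$ has length $d(x,v)$.

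Root $T$ and order the children of each node. Let $t(v)$ be the highest node whose bag contains $v$. Given $S$ and $c$, \emph{mark} the root, the nodes $t(p_s)$, and the lowest common ancestors of all the pairs of these nodes. Every marked node is described, and the marked nodes are closed under lowest common ancestors. Let $t$ be the lowest marked node on the path from the root to $t(c)$. In each of three cases we give a described set $\Delta$ containing $c$ to which Lemma~\ref{lem:detour} applies.

If $t(c)=t$, take $\Delta=V_t$ and the detours at $t$. Otherwise let $t'$ be the child of $t$ whose subtree contains $t(c)$.

Assume that the subtree of $t'$ has no marked node. Consider the maximal sequence of consecutive children of $t$ which includes $t'$ and whose subtrees have no marked node. It is described: each child just before or just after it leads to some node $t(p_s)$. Let $\Delta$ be the set of vertices $v$ such that $t(v)$ lies in one of these subtrees. No node $t(p_s)$ lies there, so every path from a site to $\Delta$ meets $V_t$. We use the detours at $t$.

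Assume finally that the subtree of $t'$ has a marked node. It then has a unique highest one, say $t''$, and $t(c)$ is not in the subtree of $t''$. The node $t'$ is determined by $t$ and $t''$. Let $\Delta$ be the set of vertices $v$ such that $t(v)$ lies in the subtree of $t'$ but not in the subtree of $t''$. Each node $t(p_s)$ lies outside the first subtree or inside the second. Hence every path from a site to $\Delta$ meets the adhesion set between $t'$ and its parent, or the adhesion set between $t''$ and its parent. We use the detours through these at most $2a$ vertices.

In all cases, Lemma~\ref{lem:detour} gives a minorant and a majorant of $S$ at $c$ described by $a^{O(1)}=h^{O(1)}$ sites and bits.
\end{proof}

\section{Concluding remarks}

For arbitrary edge lengths, excluding a minor is necessary in Corollary~\ref{cor:compress}. Suppose that $G$ has a $K_h$ minor with $h\ge q+2^q$. Index $q$ branch sets by the elements of a $q$-set, and $2^q$ others by its subsets. Give length $0$ to the edges inside the branch sets, length $1$ to the edges joining an element to a subset containing it, and length $2$ to all the other edges. The balls of radius $1$ then shatter $q$ vertices. Since schemes of bounded size force bounded VC-dimension, the following are equivalent for a class of graphs: it excludes a minor; its balls have bounded VC-dimension for all lengths; its balls have proper schemes of bounded size for all lengths.

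We did not try to optimize the exponent of $h$. Most of it comes from Theorem~\ref{thm:structure}, and a proof which avoids the structure theorem seems to be needed to approach the VC-dimension.

\begin{conjecture}
The balls of a $K_h$-minor-free graph have a proper sample compression scheme of size $O(h)$.
\end{conjecture}

With unit lengths, there are many other classes of bounded distance VC-dimension, and our method does not extend to all of them. Take the incidence graph of a finite projective plane with $n$ points, and turn the set of points and the set of lines into two cliques. In every induced subgraph, the trace of a ball on the points is contained in a line or is one of at most two special sets, and the same holds dually. So the distance VC-dimension is bounded. However, a set of points and a set of lines with no incidence between them, or with all incidences, have sizes whose product is $O(n^{3/2})$. Hence Corollary~\ref{cor:cutting}(b) fails, and so do Corollary~\ref{cor:cells} and Theorem~\ref{thm:main}. This example does not rule out proper compression, which may hold for another reason.

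\begin{conjecture}
The balls of a graph have a proper sample compression scheme whose size is bounded by a function of its distance VC-dimension.
\end{conjecture}

Finally, Lemma~\ref{lem:cross} uses the fact that two geodesics intersect in a path, which is false in directed graphs. We do not know whether Theorem~\ref{thm:main} holds for minor-free digraphs, whose balls also have bounded VC-dimension~\cite{LW}.

\end{document}
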